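\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ov}{\operatorname{ov}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Extra crossings in trivial braid diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on any fixed number $n \ge 1312$ of strands, there are arbitrarily long trivial braid diagrams that cannot be unbraided without increasing the number of crossings by a constant proportion. Thus the number of extra crossings needed in one braid group is unbounded, and its order of growth is exactly linear. The proof uses walls coming from the Cayley graph of~$B_3$, an invariant with values in a right-angled Coxeter group, and an inequality between crossing numbers.
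\end{abstract}

\maketitle

\section{Introduction}

A trivial braid diagram can be unbraided by a finite sequence of \emph{elementary moves}: Reidemeister moves of types II and~III, and commutations of distant crossings. Some of these moves may have to create crossings. Define the \emph{overhead} of a trivial braid word~$w$ to be the least~$d$ such that elementary moves transform $w$ into the empty word through words of length at most $|w| + d$. Then $|w| + d$ is the filling length of~$w$, in the sense of~\cite{GeR}, for this set of moves. Let $\ov_n(\ell)$ be the largest overhead of a trivial $n$-strand word of length at most~$\ell$.

In his study of disks in trivial diagrams, Dehornoy~\cite[Section~6]{Deh} records the question of whether the overhead is always zero. Vernitski~\cite{Ver} recently answered it in the negative for every $n \ge 4$. His four-strand examples can be unbraided using two extra crossings, however long they are. He also constructs words that resist all non-lengthening moves on a prescribed number of strands, by letting the total number of strands grow. This leaves the possibility that, in each braid group, unbraiding is monotone up to an additive constant.

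\begin{ques}\label{Q:Main}
Is the number of extra crossings needed to unbraid a trivial diagram bounded in terms of the number of strands?
\end{ques}

We prove that it is not, and we determine its order of growth.

\begin{theo}\label{T:Main}
For every $n \ge 1312$, there is a constant~$C_n$ such that
$$10^{-19}\, \ell \;\le\; \ov_n(\ell) \;\le\; C_n\, \ell$$
holds for all sufficiently large~$\ell$. In particular, there are arbitrarily long trivial $1312$-strand words~$w$ such that every unbraiding of~$w$ passes through a word of length at least $(1 + 10^{-19})|w|$.
\end{theo}

The upper bound is a standard consequence of Garside's theory, and the content of the theorem is the lower bound. The words are explicit, and no computer verification is involved. We have not tried to optimize the two numerical constants.

Similar questions have been studied for knots and links. Burton et al.~\cite{Bur} give unknot diagrams that need three extra crossings, and Lunel, de Mesmay and Spreer~\cite{LMS} give diagrams of split links that need arbitrarily many extra crossings to be split. By contrast, Dynnikov~\cite{Dyn} showed that rectangular diagrams of the unknot simplify monotonically.

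The proof starts from the fact, used in~\cite{Deh} to find disks, that the powers of~$\D$ separate the Cayley graph of~$B_3$. By erasing all strands but three, we obtain many separating walls in a larger braid group. The order in which a word crosses suitable walls defines an element of a Coxeter group. In our examples, this element cannot change until certain pairs of strands cross many times. As long as it has not changed, such crossings cost more than they save. To arrange the costs we replace some strands with bundles of parallel strands, a device already used in~\cite{PaR} and~\cite{Ver}.

\section{Crossing numbers and walls}\label{S:Walls}

We write $\equiv$ for the equivalence of braid words. The strands of a braid are named by their initial positions. For a braid~$x$ and a set~$Z$ of strands, $x_Z$ is the braid obtained by erasing the strands outside~$Z$. The same operation applies to words, and we call it \emph{projection on~$Z$}. For two strands $a, a'$, we denote by $c_{aa'}(x)$ the sum of the signs of their crossings in~$x$.

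A word~$w$ is viewed as a path in the Cayley graph, whose position at time~$t$ is the braid $w(t)$ represented by the prefix of length~$t$. When $w$ is understood and $F$ is a function on the braid group, we write $F(t)$ for $F(w(t))$, and we put
$$\Var F = \sum\nolimits_t |F(t+1) - F(t)|.$$
So $\Var c_{aa'}$ is the number of crossings between $a$ and~$a'$ in~$w$. If $F$ vanishes at both ends of~$w$, if $t_1 \le \dots \le t_j$ are times, and if the signs $\e_1, \dots, \e_j$ alternate, the triangle inequality gives
\begin{equation}\label{E:Alt}
2 \sum\nolimits_i \e_i F(t_i) \le \Var F.
\end{equation}

Let $\D = \s_1\s_2\s_1$ in~$B_3$. For $x = z\D^j$ with $z$ a positive $3$-strand braid, Dehornoy's valuation $\nu_{\s_i}(x)$ is $j$ plus the largest exponent of a power of~$\s_i$ that left divides~$z$. We put $\nu = \nu_{\s_1} - \nu_{\s_2}$. The first two assertions below come from \cite[Section~3 and proof of Proposition~5.1]{Deh}, and the third follows from the definition.

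\begin{lemm}\label{L:Val}
For every $x$ in~$B_3$:
\begin{enumerate}
\item[(i)] we have $\nu(x\D) = \nu(x)$, and $|\nu(x\s_i) - \nu(x)| \le 1$ for $i = 1, 2$;
\item[(ii)] we have $\nu(x) = 0$ if and only if $x$ lies in~$\langle\D\rangle$;
\item[(iii)] we have $\nu(\s_1^{\pm1}) = \pm1$ and $\nu(\s_2^{\pm1}) = \mp1$.
\end{enumerate}
\end{lemm}

Hence the sign of~$\nu$ is constant along a path that avoids~$\langle\D\rangle$. Note that the three crossing numbers of~$\D^j$ all equal~$j$. We shall also use the classical fact that the pure braid group~$P_3$ is the direct product of~$\langle\D^2\rangle$ and of the free group with basis $\s_1^2, \s_2^2$.

\begin{defi}
A \emph{wall} on a set~$Z$ of three strands is a function of the form $x \mapsto \nu(b^{-1}x_Z)$, where $b \in B_3$ is called its \emph{base}. The wall \emph{switches} at a letter of a word if it is positive at exactly one end of the corresponding edge.
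\end{defi}

A wall that switches at a letter vanishes at one end of the edge. Where a wall vanishes, the three crossing numbers of~$Z$ differ from those of the base by one and the same integer.

The next result says that two different long twists are separated by a wall that does not depend on their length.

\begin{lemm}\label{L:Sep}
Assume that $\xi, \zeta$ are distinct elements of~$B_3$, each conjugate to $\s_1^2$ or to~$\s_1^{-2}$, and let $y, z$ belong to~$B_3$. Then there is $b$ in~$B_3$ such that $\nu(b^{-1}\xi^k y)$ and $\nu(b^{-1}\zeta^k z)$ are nonzero and of opposite signs for all large~$k$.
\end{lemm}

\begin{proof}
After a left translation, and a change of $y$ and~$z$, we may assume $\xi = \s_1^{2\e}$ with $\e = \pm1$. Fix words for $\zeta$ and~$z$. The vertices of all the paths~$\zeta^k z$ have the form $\zeta^i z'$, with $i \ge 0$ and $z'$ in a finite set.

We claim that these vertices meet only finitely many of the pairwise distinct cosets $\xi^M\langle\D\rangle$ with $M \ge 1$. Otherwise, the pigeonhole principle gives equalities $\zeta^i z' = \xi^M\D^j$ and $\zeta^{i'} z' = \xi^{M'}\D^{j'}$ with $i < i'$, $M < M'$, and $j' - j$ even. We deduce $\zeta^{i'-i} = \xi^{M'-M}\D^{j'-j}$. Each of $\xi, \zeta$ has a single nonzero crossing number, equal to~$\pm2$, and this forces $j' = j$, and then $i' - i = M' - M$. Roots are unique in~$P_3$, so we get $\zeta = \xi$, a contradiction.

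Take $b = \xi^M$, where $M \ge 1$ is such that the coset $b\langle\D\rangle$ is not met. Then $\nu(b^{-1}\zeta^k z)$ has the sign of $\nu(\s_1^{-2\e M})$, which is~$-\e$. For $k$ large, the path from $\s_1^\e$ to $\s_1^{2\e(k-M)}y$ avoids~$\langle\D\rangle$, because its three crossing numbers are never equal. So $\nu(b^{-1}\xi^k y)$ has sign~$\e$.
\end{proof}

\section{A family of trivial diagrams}\label{S:Words}

From now on, $k$ is a large integer, and we put
$$K = 2k, \qquad r = 25, \qquad J = 2r + 1.$$
The notation $O(1)$ stands for a quantity that is bounded independently of~$k$ and of any braid or word under consideration.

We begin with five strands. Let $\lambda = \s_2\s_3^2\s_2$ and $\lambda' = \s_4\s_3^2\s_4$. In these words the second strand, respectively the fifth, makes one turn around the third and the fourth. For $\e, \eta = \pm1$, we define two \emph{petals of sign~$\e$} by
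$$\pi = \lambda^{\e k}\, \s_2^{2\eta}\, \lambda^{-\e k}, \qquad
\pi' = \lambda'^{\,\e k}\, \s_4^{2\eta}\, \lambda'^{\,-\e k}.$$
The \emph{centre} of a petal is its midpoint, which lies between the two letters of $\s_2^{2\eta}$ or~$\s_4^{2\eta}$. The \emph{plain block} with parameters $(\e, \eta)$ is the word $\pi\pi'$, and the \emph{visited block} is the word
\begin{equation}\label{E:Block}
\s_1^2 \cdot \pi\, \pi' \cdot \s_1^{\eta} \cdot \pi\, \s_1^{-2}\, \pi^{-1} \cdot \s_1^{-\eta}.
\end{equation}
Changing $\eta$ into~$-\eta$ inverts a petal. So all four petals in~\eqref{E:Block} have sign~$\e$, which we call the sign of the block.

\begin{lemm}\label{L:Block}
The braids $\pi$ and~$\pi'$ commute, and the visited block is equivalent to the plain block.
\end{lemm}

\begin{proof}
The braid $\lambda\s_3^2$ is the full twist on the strands $2, 3, 4$, and $\lambda'\s_3^2$ is the full twist on $3, 4, 5$. Hence the conjugation $x \mapsto \s_3^{2\e k} x \s_3^{-2\e k}$, which fixes~$\s_1$, sends $\pi$ to~$\s_2^{2\eta}$ and $\pi'$ to~$\s_4^{2\eta}$. It follows that $\pi'$ commutes with $\pi$ and~$\s_1$. As $\s_2^2\s_1\s_2^2\s_1$ is the full twist on $1, 2, 3$, it also follows that $\pi\s_1^\eta\pi$ commutes with~$\s_1$. So \eqref{E:Block} is equivalent to $\pi' \cdot \pi\s_1^\eta\pi \cdot \pi^{-1}\s_1^{-\eta}$, hence to~$\pi\pi'$.
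\end{proof}

Now consider $4r + 4$ strands, divided into two \emph{systems} placed side by side. For $s = 1, 2$, system~$s$ consists, from left to right, of a bundle~$G_s$ of $r$ strands, two strands $p_s, q_s$, and a bundle~$E_s$ of $r$ strands. The four strands $p_s, q_s$ are called \emph{heavy}, and the other strands are called \emph{light}.

A plain block in system~$s$ is obtained by letting $G_s, p_s, q_s, E_s$ play the parts of the strands $2, 3, 4, 5$, with the strands of each bundle running parallel. For a visited block in system~$s$, we choose in addition a light strand~$f$ of the other system, the \emph{visitor}. It first moves to the position immediately to the left of~$G_s$, passing over all strands on its way. It then plays the part of strand~$1$ in~\eqref{E:Block}, and returns by the same route. The four petals of a visited block are thus travelled by $G_s$, $E_s$, $f$, and~$f$, in this order. By Lemma~\ref{L:Block}, and because the visitor passes over the other strands on its way there and back, the visited block is still equivalent to the plain one.

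\begin{defi}
Let $U_s$ be the product of $J$ blocks in system~$s$ with parameters $((-1)^j, 1)$ for $j = 1, \dots, J$. Let $V_s$ be the product of $J$ blocks in system~$s$ with parameters $((-1)^j, -1)$ for $j = J, \dots, 1$. In each of $U_2$ and~$V_1$, the first $2r$ blocks are visited, each light strand of the other system being the visitor exactly once. All remaining blocks are plain. We put
$$w_k = U_1\, U_2\, V_1\, V_2.$$
\end{defi}

The word $w_k$ is trivial. Indeed, once all blocks are replaced with plain ones, the two systems do not interact, and $V_s$ represents the inverse of~$U_s$.

For any word~$w$ on these $4r+4$ strands, let $H(w)$, $X(w)$, $Y(w)$ be the numbers of crossings that involve two, one, and no heavy strands, respectively. We put $I(w) = H(w) + Y(w)$.

A \emph{passage} consists of one of the petals in~$w_k$ together with one light strand that travels along it. It inherits a system, a sign, and a centre from the petal. Each light strand makes $J$ passages in its own system with alternating signs, then two passages as a visitor, and then the first $J$ passages backwards. So the passages come in pairs $\{\alpha, \alpha^*\}$, the later member of a pair retracing the earlier one. Their total number is $N = 8r(J+1)$. Each passage contributes $4K + O(1)$ to~$X$, and no other crossings depend on~$k$. Hence we have
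\begin{equation}\label{E:Count}
X(w_k) = 4KN + O(1), \qquad I(w_k) = O(1).
\end{equation}

\begin{rema}
Here is the idea behind the construction; it is not used in the proofs. Crossings with heavy strands will be expensive. The petals $\pi$ and~$\pi'$ commute, but exchanging them gradually makes the bundles $G_s$ and~$E_s$ wind around one another. Until they are exchanged, the two clasps $\s_1^{\pm2}$ in~\eqref{E:Block} cannot be brought together and cancelled. These clasps hold the visitor at the far end of its trip in its own system, and prevent it from retracting. So each system locks the other.
\end{rema}

\section{An invariant in a Coxeter group}\label{S:Cox}

We attach two families of walls to~$w_k$. Write $\phi_s$ for~$c_{p_sq_s}$, and $x_\alpha$ for the position of~$w_k$ at the centre of a passage~$\alpha$.

If $\alpha$ is a passage of the strand~$a$ in system~$s$, let $u_\alpha$ be the wall on $Z = \{a, p_s, q_s\}$ with base~$(x_\alpha)_Z$. If $\e$ is the sign of~$\alpha$, then $u_\alpha(x) = 0$ implies
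\begin{equation}\label{E:U}
c_{ah}(x) - \phi_s(x) = \e K + O(1) \qquad \text{for $h = p_s, q_s$},
\end{equation}
since a completed petal changes crossing numbers by amounts independent of~$k$.

\begin{lemm}\label{L:U}
We have $u_\alpha = u_{\alpha^*}$. Along~$w_k$, this wall switches only at distance~$O(1)$ from the centres of $\alpha$ and~$\alpha^*$, and it switches an odd number of times near each of them.
\end{lemm}

\begin{proof}
The projection of~$w_k$ on~$Z$ has the form $z_0\, P\, z_1\, P^{-1} z_0^{-1}$. Here $z_0, z_1$ do not depend on~$k$, the word $z_1$ is trivial, and $P$ is either one petal or a product of $J$ petals with alternating signs. The centres of $\alpha$ and~$\alpha^*$ occupy corresponding places in $P$ and~$P^{-1}$, which gives $u_\alpha = u_{\alpha^*}$.

Up to exchanging $\s_1$ and~$\s_2$, the word $P$ is a freely reduced word in $\s_1\s_2^2\s_1 = \D^2\s_2^{-2}$ and~$\s_1^2$. These two elements form a basis of the free group $P_3/\langle\D^2\rangle$. Every vertex of the projected path is at bounded distance from~$z_0P'$ for some initial segment~$P'$ of this reduced word. If the wall vanishes at that vertex, then $P'$ is at bounded distance, in the free group, from the initial segment that ends just before the relevant letter~$\s_1^{2\eta}$. So the lengths of these two segments differ by~$O(1)$. This locates the switches.

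Finally, the values of~$u_\alpha$ at the two ends of the petal of~$\alpha$ are $\nu(\s_1^{-\eta}\s_2^{2\e k})$ and $\nu(\s_1^{\eta}\s_2^{2\e k})$. No braid $\s_1^{\pm1}\s_2^i$ lies in~$\langle\D\rangle$, as its crossing numbers are $\pm1, i, 0$. By Lemma~\ref{L:Val}, the two values have signs $-\eta$ and~$\eta$, so the number of switches in between is odd.
\end{proof}

The walls of the second family separate two passages from one another.

\begin{defi}
A \emph{junction} is a triple $(\alpha, \beta, Z)$, where $\alpha$ is a passage, $\beta$ is a later passage, and $Z$ is a set of three strands, of one of the following kinds.
\begin{enumerate}
\item[(a)] The passages $\alpha, \beta$ are consecutive passages of a strand~$a$, both in its own system~$s$, and $Z = \{a, p_s, q_s\}$.
\item[(b)] They are consecutive passages of a strand~$a$ in different systems, and $Z$ is $\{a, p_1, p_2\}$ or $\{a, q_1, q_2\}$.
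\item[(c)] For a visited block in system~$s$ with visitor~$f$, and for $g \in G_s$, $e \in E_s$, $h \in \{p_s, q_s\}$, the triple is given by a row of the following table. The passages are taken in that block unless otherwise stated.
\end{enumerate}
$$\begin{array}{l|l|l}
\alpha & \beta & Z\\ \hline
\text{passage of $g$} & \text{passage of $e$} & \{g, e, h\}\\
\text{passage of $e$} & \text{first passage of $f$} & \{e, f, h\}\\
\text{first passage of $f$} & \text{second passage of $f$} & \{f, g, h\}\\
\text{second passage of $f$} & \text{passage of $g$ in the next block} & \{f, g, h\}
\end{array}$$
\end{defi}

The last row makes sense because the last blocks of $U_2$ and~$V_1$ are plain. Any two consecutive passages of a strand belong to a junction. In every junction, $Z$ contains the strand of~$\alpha$ and a heavy strand of the system of~$\alpha$, and likewise for~$\beta$.

\begin{lemm}\label{L:V}
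For each junction $\mu = (\alpha, \beta, Z)$, there is a wall $v_\mu$ on~$Z$ that switches an odd number of times along~$w_k$ between the centres of $\alpha$ and~$\beta$, and such that $v_\mu(x) = 0$ implies
\begin{equation}\label{E:V}
\text{the three crossing numbers of $x_Z$ are equal up to $O(1)$.}
\end{equation}
\end{lemm}

\begin{proof}
Let $y_0$ be the projection on~$Z$ of the position of~$w_k$ at the end of the petal of~$\alpha$. Its crossing numbers do not depend on~$k$. Neither does the projection of the subword lying between the petals of $\alpha$ and~$\beta$, since no strand of~$Z$ makes a passage there. In each of these two petals, a factor $\lambda$ or~$\lambda'$ projects to some $\D^2\s_i^{-2}$ in case~(a), and to some~$\s_i^2$ in the other cases. Therefore, up to powers of~$\D^2$, we have
$$(x_\alpha)_Z = y_0\, \xi^k y, \qquad (x_\beta)_Z = y_0\, \zeta^k z,$$
where $\xi, \zeta, y, z$ do not depend on~$k$, and $\xi, \zeta$ are conjugates of~$\s_1^{\pm2}$.

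We check that $\xi \neq \zeta$. In case~(a), the two passages have opposite signs, so $\xi$ and~$\zeta$ have opposite exponent sums. In the third row of~(c), we read $\xi = \s_2^{2\e}$ and $\zeta = \s_1^{-2}\s_2^{2\e}\s_1^2$ from~\eqref{E:Block}. In all remaining cases, $\xi$ and~$\zeta$ twist different pairs of strands.

Let $b$ be given by Lemma~\ref{L:Sep}, and let $v_\mu$ be the wall with base~$y_0b$. It has opposite signs at $x_\alpha$ and~$x_\beta$, and the crossing numbers of its base are~$O(1)$.
\end{proof}

\begin{defi}
Let $\Gamma$ be the right-angled Coxeter group with one generator~$u_\alpha$ for each pair $\{\alpha, \alpha^*\}$ and one generator~$v_\mu$ for each junction, in which all generators commute, except that, for $\mu = (\alpha, \beta, Z)$, the generator $v_\mu$ commutes with neither $u_\alpha$ nor~$u_\beta$.

The \emph{record} of a braid word~$w$ is obtained by listing, letter after letter, those walls $u_\alpha, v_\mu$ that switch, simultaneous switches being listed in a fixed order. We denote by $\rho(w)$ the element of~$\Gamma$ that the record represents.
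\end{defi}

The element $\rho(w)$ depends on the word, and not only on the braid. We shall see that it is difficult to change.

\begin{lemm}\label{L:Clash}
For each $D$, there is a constant~$C(D)$, independent of~$k$, with the following property. If two walls that do not commute in~$\Gamma$ each vanish at distance at most~$D$ from the same vertex~$w(t)$, then we have $I(w) \ge K - C(D)$.
\end{lemm}

\begin{proof}
The walls are $u_\alpha$ and~$v_\mu$, where $\alpha$ is one of the two passages of the junction~$\mu$. Let $a$ and~$s$ be the strand and the system of~$\alpha$. The triple of~$\mu$ contains $a$ and a heavy strand~$h$ of system~$s$. It also contains two light strands or two heavy strands; let $c$ be their crossing number. By \eqref{E:U} and~\eqref{E:V}, we have $|c_{ah}(t) - \phi_s(t)| = K + O(1)$ and $c_{ah}(t) = c(t) + O(1)$, with errors depending on~$D$. So $|c(t) - \phi_s(t)|$ is $K + O(1)$, and this quantity is at most~$I(w)$.
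\end{proof}

\begin{prop}\label{P:Inv}
Assume that $I(w) < K - C(3)$ holds, and that $w'$ is obtained from~$w$ by replacing a subword of length at most~$3$ with an equivalent word of length at most~$3$. Then we have $\rho(w') = \rho(w)$.
\end{prop}

\begin{proof}
The two paths coincide outside the modified subword. By Lemma~\ref{L:Clash}, all walls that switch along the old or the new subword commute with one another. So both subwords contribute the same element of~$\Gamma$, namely the product of the walls that are positive at exactly one of their two common ends.
\end{proof}

Next, the value of~$\rho$ forces a word to meet the walls in a prescribed order. We use Tits' solution of the word problem~\cite{Tit}, which, for a right-angled Coxeter group, says the following. Every word can be made reduced by repeatedly deleting two equal letters separated only by letters that commute with them, and two reduced words for the same element differ by commutations.

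\begin{prop}\label{P:Times}
We have $\rho(w_k) \neq 1$. If a word~$w$ satisfies $\rho(w) = \rho(w_k)$, one can choose a time~$t_\alpha$ for each passage and a time~$t_\mu$ for each junction so that $w(t_\alpha)$ satisfies~\eqref{E:U}, $w(t_\mu)$ satisfies~\eqref{E:V}, and
\begin{equation}\label{E:Order}
t_\alpha \le t_\mu \le t_\beta \qquad \text{for every junction $\mu = (\alpha, \beta, Z)$}.
\end{equation}
\end{prop}

\begin{proof}
Consider the record of~$w_k$. By~\eqref{E:Count} and Lemma~\ref{L:Clash}, and as $k$ is large, $u_\alpha$ commutes with every wall that switches at bounded distance from the centre of~$\alpha$. By Lemma~\ref{L:U}, we can therefore replace the occurrences of~$u_\alpha$ near that centre with a single one. We obtain a word for $\rho(w_k)$ with two properties. First, its letters~$u$ are in one-to-one correspondence with the passages, in chronological order. Second, by Lemma~\ref{L:V}, for each junction $\mu = (\alpha, \beta, Z)$, an odd number of letters~$v_\mu$ lie between the letters of $\alpha$ and~$\beta$.

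Deletions preserve both properties. Indeed, a deleted pair of letters~$v_\mu$ cannot enclose the letter of $\alpha$ or of~$\beta$, so the parity does not change. As for the letters~$u$, assume that $\alpha$ precedes~$\alpha^*$, and let $\beta$ be the next passage of the same strand. Then $\beta$ is not later than~$\alpha^*$, and there is a junction $\mu$ from $\alpha$ to~$\beta$. So a letter~$v_\mu$ lies between the two occurrences of~$u_\alpha$, and they cannot be deleted.

Hence $\rho(w_k)$ has a reduced expression with the two properties. In particular it is not~$1$. For each junction $\mu = (\alpha, \beta, Z)$, mark one letter~$v_\mu$ between the letters of $\alpha$ and~$\beta$ in this expression.

If $\rho(w) = \rho(w_k)$ holds, the record of~$w$ has a subsequence that differs from this expression by commutations. These preserve the relative order of letters that do not commute. Define $t_\alpha$ and~$t_\mu$ to be the times at which the letter of~$\alpha$ and the marked letter~$v_\mu$ are recorded. Then \eqref{E:Order} holds, and each wall vanishes at distance at most~$1$ from the chosen vertex.
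\end{proof}

\section{Counting crossings}\label{S:Count}

We now bound the number of crossings between light and heavy strands that can be saved without changing~$\rho$. The point is that the coefficient of~$H$ below is of order~$r$, whereas that of~$Y$ is of order~$r^{-2}$.

\begin{prop}\label{P:Ineq}
Every trivial word~$w$ satisfying $\rho(w) = \rho(w_k)$ satisfies
$$X(w) \ge 4KN - (12r + 2)\, H(w) - \frac{2}{r^2}\, Y(w) - O(1).$$
\end{prop}

\begin{proof}
We use the times given by Proposition~\ref{P:Times}. In this proof, $\approx$, $\gtrsim$, $\lesssim$ denote equalities and inequalities up to an additive~$O(1)$. The numbers of passages and junctions do not depend on~$k$, so the errors may be summed.

Fix a heavy strand~$h$, say in system~$s$, and let $h'$ be its counterpart in the other system, so that $\{h, h'\}$ is $\{p_1, p_2\}$ or $\{q_1, q_2\}$. Put
$$\phi = \phi_s, \qquad \psi = c_{hh'} - \phi, \qquad d_a = c_{ah} - \phi \quad \text{for each light strand~$a$}.$$
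These functions vanish at both ends of~$w$. If $\alpha$ is a passage of~$a$ in system~$s$ with sign~$\e$, we have $d_a(t_\alpha) \approx \e K$. By~\eqref{E:Order}, the times attached to the passages of one strand come in the same order as the passages.

\smallskip
\emph{Step 1: the strands of system~$s$.} Let $a$ be a light strand of system~$s$. Cut the time interval at the $2J$ times of its passages in system~$s$. On the first and on the last piece, the variation of~$d_a$ is $\gtrsim K$. On the $2J - 2$ pieces bounded by passages of opposite signs, it is $\gtrsim 2K$. The middle piece is bounded by two passages of the same sign. It contains the time~$\tau$ of a junction of kind~(b) with triple $\{a, h, h'\}$, and there we have $d_a(\tau) \approx \psi(\tau)$. So the variation on the middle piece is $\gtrsim 2K - 2|\psi(\tau)|$, hence $\gtrsim 2K - \Var\psi$. We obtain
\begin{equation}\label{E:Home}
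D_a := \Var d_a - 4JK + \Var\psi \;\gtrsim\; 0.
\end{equation}

\smallskip
\emph{Step 2: the visitors.} Number the visited blocks of system~$s$ from $1$ to~$2r$ chronologically. They are consecutive blocks, so their signs $\e_1, \dots, \e_{2r}$ alternate. Let $f_i$ be the visitor of the $i$th one, and let $t_i \le t'_i$ be the times of its two passages in that block. Let $\theta_i$ be the minimum of $\e_i d_{f_i}$ on $[t_i, t'_i]$. Up to~$O(1)$, the function $\e_i d_{f_i}$ successively takes the values $0, K, \theta_i, K, 0$. So we have
\begin{equation}\label{E:Visit}
\Var d_{f_i} \gtrsim 4K - 2\theta_i.
\end{equation}
Thus the visitors may save an amount $\Theta = 2\sum_i \theta_i$, which we have to bound.

\smallskip
\emph{Step 3: what the saving costs.} Fix $g \in G_s$ and $e \in E_s$, and put $\chi = c_{ge} - \phi$. Consider the four junctions of kind~(c) attached to $g, e, h$ and the $i$th visited block. Let $\tau_i$ and~$\tau'_i$ be the times of the first and of the third one, and let $\alpha, \beta$ be the passages of~$g$ in this block and in the next. Applying \eqref{E:Order} to the four junctions gives
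$$t_\alpha \le \tau_i \le t_i \le \tau'_i \le t'_i \le t_\beta.$$
In particular the sequence $(\tau_i)$ is nondecreasing. By~\eqref{E:V}, we have $d_g(\tau_i) \approx \chi(\tau_i)$ and $d_g(\tau'_i) \approx d_{f_i}(\tau'_i)$. The signs of $\alpha$ and~$\beta$ are $\e_i$ and~$-\e_i$. So, up to~$O(1)$, the variation of~$d_g$ on $[t_\alpha, t_\beta]$ is at least
$$\bigl(K - \e_i d_g(\tau_i)\bigr) + \bigl(\e_i d_g(\tau'_i) - \e_i d_g(\tau_i)\bigr) + \bigl(\e_i d_g(\tau'_i) + K\bigr)
\gtrsim 2K + 2\theta_i - 2\e_i\chi(\tau_i).$$
We repeat Step~1 for~$g$, with these estimates in place of~$2K$ on the $2r$ pieces concerned. Using~\eqref{E:Alt}, we find
$$D_g \gtrsim \Theta - 2\sum\nolimits_i \e_i\chi(\tau_i) \ge \Theta - \Var\chi \ge \Theta - \Var c_{ge} - \Var\phi.$$
This holds for each of the $r^2$ pairs $(g, e)$, and $\Theta$ does not depend on the pair. Let $Y_s$ be the number of crossings between $G_s$ and~$E_s$ in~$w$. Averaging over the pairs and using~\eqref{E:Home}, we get
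\begin{equation}\label{E:Theta}
\Theta \lesssim \frac1r \sum_{g \in G_s} D_g + \frac{Y_s}{r^2} + \Var\phi
\lesssim \sum_{a \in G_s \cup E_s} D_a + \frac{Y_s}{r^2} + \Var\phi.
\end{equation}

\smallskip
\emph{Step 4: summation.} We have $2r \cdot 4JK + 2r \cdot 4K = KN$. So \eqref{E:Home}, \eqref{E:Visit} and~\eqref{E:Theta} give, for the sum over all $4r$ light strands,
$$\sum\nolimits_a \Var d_a \gtrsim KN - 2r\Var\psi - \Var\phi - Y_s/r^2.$$
As we have $\Var c_{ah} \ge \Var d_a - \Var\phi$ and $\Var\psi \le \Var c_{hh'} + \Var\phi$, we deduce
$$\sum\nolimits_a \Var c_{ah} \gtrsim KN - (6r+1)\Var\phi_s - 2r\Var c_{hh'} - Y_s/r^2.$$
We add these inequalities for the four heavy strands~$h$. The left-hand sides add up to~$X(w)$. On the right, each of $\Var\phi_1$, $\Var\phi_2$, $\Var c_{p_1p_2}$, $\Var c_{q_1q_2}$, $Y_1$, $Y_2$ appears twice. The sum of the first four is at most~$H(w)$, and $Y_1 + Y_2$ is at most~$Y(w)$. The result follows.
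\end{proof}

We now give the heavy strands a weight~$m$ satisfying $12r + 2 < m < r^2/2$. For $r = 25$, we can take $m = 303$. Define the \emph{weighted length} of a word by
$$L(w) = m^2 H(w) + m X(w) + Y(w).$$
By~\eqref{E:Count}, we have $L(w_k) = 4KmN + O(1)$. We also have $m(m - 12r - 2) = 303$ and $1 - 2m/r^2 = 19/625 > 1/33$. So Proposition~\ref{P:Ineq} gives, for every trivial word~$w$ satisfying $\rho(w) = \rho(w_k)$,
\begin{equation}\label{E:Stable}
L(w) \ge L(w_k) + I(w)/33 - O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Let $W_k$ be obtained from~$w_k$ by replacing each heavy strand with a bundle of $m$ parallel strands. It is a trivial word on $4m + 4r = 1312$ strands, of length
$$\ell_k = L(w_k) = 8mNk + O(1).$$

The new bundles need not remain parallel during an unbraiding, so we argue by averaging. Let $W$ be a word on $n \ge 1312$ strands, the first $1312$ of them being named as in~$W_k$. For each of the $m^4$ choices~$\kappa$ of one strand in each heavy bundle, let $W^\kappa$ be the projection of~$W$ on the four chosen strands and the $4r$ light strands. A crossing between two different heavy bundles survives for a proportion~$m^{-2}$ of the choices. A crossing between a heavy bundle and a light strand survives for a proportion~$m^{-1}$, and a crossing of two light strands always survives. No other crossing ever survives. Hence we have
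\begin{equation}\label{E:Average}
|W| \ge m^{-4} \sum\nolimits_\kappa L(W^\kappa).
\end{equation}

Consider any unbraiding of~$W_k$ in~$B_n$. In each projection, an elementary move replaces a subword of length at most~$3$ with an equivalent word of length at most~$3$. At the beginning, every projection is~$w_k$. At the end, every projection is empty, so the value of~$\rho$ has changed from $\rho(w_k) \ne 1$ to~$1$. By Proposition~\ref{P:Inv}, the unbraiding contains a word~$W$ satisfying $I(W^\kappa) \ge K - C(3)$ for some~$\kappa$.

Take the first such~$W$. Proposition~\ref{P:Inv} applies to all projections of all moves leading to~$W$. So $\rho(W^\kappa) = \rho(w_k)$ holds for \emph{every}~$\kappa$, and all the words~$W^\kappa$ satisfy~\eqref{E:Stable}. By~\eqref{E:Average}, we deduce
$$|W| \ge \ell_k + \frac{2k}{33\, m^4} - O(1).$$
With $m = 303$ and $N = 10400$, the ratio of $2/(33m^4)$ to $8mN$ exceeds $2 \cdot 10^{-19}$. The differences $\ell_{k+1} - \ell_k$ are bounded, so the lower bound holds for all large~$\ell$.

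For the upper bound, let $\D_n$ be the half twist in~$B_n$. Each $\s_i^{-1}$ is equivalent to a positive word followed by~$\D_n^{-1}$, and we have $\D_n^{-1}\s_i \equiv \s_{n-i}\D_n^{-1}$. Each of these finitely many equivalences is realized by a fixed sequence of elementary moves. They transform a trivial word of length~$\ell$ into a word $P\D_n^{-j}$ with $P$ positive, through words of length at most a constant times~$\ell$. By Garside's embedding theorem~\cite{Gar}, length-preserving relations transform $P$ into~$\D_n^j$, and free reduction ends the unbraiding.
\end{proof}

\section{Larger moves}

One may try to unbraid monotonically by allowing more moves, for instance the removal of disks and the merging of strands proposed in~\cite{Deh}. Theorem~\ref{T:Main} shows that, to work for all diagrams, such moves must sometimes involve a definite proportion of the whole word.

\begin{coro}
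For $n \ge 1312$, there is $\delta > 0$ such that, for $k$ large, $W_k$ cannot be transformed into the empty word by steps that replace a subword of length at most~$\delta|W_k|$ with an arbitrary equivalent $n$-strand word that is not longer.
\end{coro}

\begin{proof}
A step replacing $u$ with~$u'$ can be realized by inserting $u'^{-1}u'$ after~$u$, and then unbraiding the subword $uu'^{-1}$. By the upper bound in Theorem~\ref{T:Main}, this needs at most $2(C_n + 1)\delta|W_k| + O(1)$ extra crossings. For $\delta$ small, an unbraiding by such steps would contradict the lower bound.
\end{proof}

In the same way, adding finitely many relations to the presentation changes overheads by a bounded amount, so it does not affect the linear growth. Nor is the phenomenon special to the unit braid.

\begin{coro}
Let $u$ be any braid word on $n \ge 1312$ strands. Then $u$ is equivalent to arbitrarily long words~$w$ such that every sequence of elementary moves from $w$ to~$u$ passes through a word of length at least $(1 + 10^{-19})|w|$.
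\end{coro}

\begin{proof}
Take $w = W_k u$. A sequence from $w$ to~$u$ yields an unbraiding of~$W_k$ through $W_k u u^{-1}$ and $uu^{-1}$, in which lengths are increased by at most~$|u|$. The estimate for~$W_k$ gives the result for $k$ large.
\end{proof}

Two questions remain open. First, the number $1312$ only reflects the inequalities $12r + 2 < m < r^2/2$, and we do not know the least~$n$ for which $\ov_n$ is unbounded; in particular, Question~\ref{Q:Main} remains open for four strands. Second, cyclic permutations of words are not among our moves, and Lemma~\ref{L:Clash} uses the fact that crossing numbers vanish at the beginning of a word. We do not know whether the analogue of Theorem~\ref{T:Main} holds for closed braid diagrams.

\end{document}
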